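\documentclass[aps,prl,twocolumn,nofootinbib,letterpaper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\ensuremath{\left|#1\right\rangle}}

\begin{document}

\title{Compact quantum routers for any splitting of high-dimensional entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A single interferometer can divide a state entangled in orbital angular momentum into its even and odd parts. Other divisions are far more expensive, and known exact methods for a general division of $d$ modes use a number of optical elements proportional to $d$. Here we prove that the spectrum can be cut exactly at any chosen mode, or split by any binary digit, with $O((\log d\,\log\log d)^3)$ standard elements. This also reduces the cost of arbitrary cyclic shifts and of the Fourier transform from a power of $d$ to a power of $\log d$. We further show that every assignment of the modes to $N$ parties can be realized with $O(d\log N/\log d)$ elements, and that this is optimal for almost all assignments when the topological charges used are polynomial in $d$.
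\end{abstract}

\maketitle

When Newton wanted to isolate part of the solar spectrum, he spread out all of its colors with a prism and picked the ones he needed. A dichroic mirror does the same job without ever resolving the individual colors. The orbital angular momentum (OAM) of light \cite{Allen} also forms a spectrum, across which two photons can be entangled \cite{Mair}. Erhard, Malik, and Zeilinger used the interferometer of Leach \textit{et al.}\ \cite{Leach} to route the even and odd modes of such a state to different parties, and verified that both parts remain high-dimensionally entangled \cite{Erhard}. In this letter, we extend their router from parity to any division of the spectrum among any number of parties, and determine how large the resulting device has to be. In particular, we construct an exact dichroic mirror for OAM whose size grows only polylogarithmically with the number of modes $d$.

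Parity is special because it is the last binary digit of the mode number $\ell$. A Leach interferometer can read a higher digit only if all modes in the beam agree in their lower digits. The usual remedy is to give every mode its own path, using a tree of interferometers or a multiport \cite{Leach,Zou,Ionicioiu}, and to recombine the paths afterwards \cite{KyselaU,Chen}. This takes at least of order $d$ elements. Savings are known for particular tasks. Gao \textit{et al.}\ isolate one mode, and thereby shift the spectrum cyclically by one step, with $O(\log d)$ interferometers \cite{Gao}. Kysela's extension to arbitrary shifts takes $O(d)$ elements \cite{KyselaU}, and his Fourier transform takes $O(\sqrt d\log d)$ \cite{KyselaF}. The exchange of OAM and path behind the latter also gives access to the leading digits of $\ell$, but occupies about $\sqrt d$ paths. To our knowledge, these are the best exact constructions from standard elements. Coordinate transformers, multi-plane converters, and cavities \cite{Berkhout,Fontaine,Yang} are compact alternatives, but they have residual crosstalk or loss and lie outside the setting studied here.

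Consider the state
\begin{equation}
\ket{\psi}_{AB}=\sum_{\ell=0}^{d-1}c_\ell\ket{-\ell}_A\ket{\ell}_B ,\qquad c_\ell\neq0,
\end{equation}
and a table $f$ that assigns each mode to a party $f(\ell)\in\{0,\dots,N-1\}$, where $2\le N\le d$. A \textit{router} for $f$ takes $\ket{\ell}$ in the input path to $\ket{\ell}$ in output path $f(\ell)$, with amplitude exactly one. It therefore acts as
\begin{equation}
\ket{\psi}_{AB}\longrightarrow\sum_{\nu=0}^{N-1}\;\sum_{\ell:\,f(\ell)=\nu}c_\ell\ket{-\ell}_A\ket{\ell}_{B_\nu}.
\end{equation}
When party $\nu$ receives the photon, it shares with Alice a state whose Schmidt rank is the number of modes assigned to it.

We use the same ideal elements as Refs.~\cite{Gao,KyselaU,KyselaF}. These are beam splitters (any $2\times2$ unitary on two paths), phase shifters, Dove prisms, $\ket{\ell}\to e^{i\gamma\ell}\ket{\ell}$, and spiral phase plates of integer charge $v$, $\ket{\ell}\to\ket{\ell+v}$. A network is a finite sequence of elements, and its size is their number. Mirrors, which steer the paths and undo the sign flips caused by reflections, are not counted. Every network has an inverse of the same size. Other windows of $d$ consecutive modes are equivalent to ours, since moving the origin of $\ell$ only adds a constant phase to each prism.

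Here we establish three results. First, for all integers $\ell_0$ and $1\le t\le d$, the table
\begin{equation}
f(\ell)=\left\lfloor\frac{\ell-\ell_0}{t}\right\rfloor \bmod 2
\label{eq:block}
\end{equation}
has a router without plates of size $O(T)$, where
\begin{equation}
T=(\log d\,\log\log d)^3 .
\label{eq:T}
\end{equation}
The router of Ref.~\cite{Erhard} is the case $t=1$. Taking $t=2^j$ and $\ell_0=0$ reads binary digit $j$, and taking $t=d$ cuts the spectrum just below $\ell_0$. Second, every table has a router of size
\begin{equation}
O\!\left(d\,\frac{\log N}{\log d}\right),
\label{eq:general}
\end{equation}
in which the photon passes $O(\log d)$ elements and its OAM stays below $5d$. For $N\le d^{1/6}$, one fixed network serves all $N^d$ tables and is programmed by the charges of its plates alone. Third, if charges are bounded by a fixed power of $d$, the order in Eq.~\eqref{eq:general} is necessary for almost all tables, even when errors are tolerated. Table~\ref{tab:compare} compares these results with earlier work.

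\begin{table}[b]
\caption{\label{tab:compare}Number of elements for exact operations on $d$ modes, with $T$ from Eq.~\eqref{eq:T}. Earlier entries without a reference follow from sorting and recombining all modes. The Fourier transform is for $d=2^n$.}
\begin{tabular*}{\columnwidth}{@{\extracolsep{\fill}}l|c|c}
\hline\hline
Task & Earlier & This work\\ \hline
$N$ contiguous bands & $O(d)$ & $O(NT)$\\
Any cyclic shift & $O(d)$ \cite{KyselaU} & $O(T)$\\
Fourier transform & $O(\sqrt d\log d)$ \cite{KyselaF} & $O(T\log d)$\\
Any table & $O(d)$ & $\Theta(d\log N/\log d)$\\
\hline\hline
\end{tabular*}
\end{table}

The first router is assembled from phase gates. For a function $u$ of modulus one, a \textit{gate for $u$} maps $\ket{\ell}\to u(\ell)\ket{\ell}$ in one path, using auxiliary paths of its own that start and end empty. If $u=\pm1$, placing the gate in one arm of a balanced Mach-Zehnder interferometer gives a \textit{splitter}, which separates the modes by the sign of $u$. The inverse network merges them again.

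We begin by showing that every $u$ of period $p$ has a gate of size $O(p)$ without plates. This is an application of lattice-filter synthesis \cite{Jinguji}, known in quantum computing as generalized quantum signal processing \cite{Motlagh}. Let $\omega=e^{2\pi i/p}$ and $F(z)=p^{-2}\sum_{a,b=0}^{p-1}z^{a-b}$. On the unit circle, $F\ge0$ and $\sum_{r=0}^{p-1}F(z\omega^{-r})=1$. Also, $F(1)=1$, and $F$ vanishes at the other $p$th roots of unity. The polynomial
\begin{equation}
Y(z)=z^{p-1}\sum_{r=0}^{p-1}u(r)F(z\omega^{-r})
\end{equation}
thus has degree at most $m=2p-2$, obeys $|Y|\le1$ on the circle, and satisfies $Y(\omega^\ell)=\omega^{(p-1)\ell}u(\ell)$. By the Fej\'er-Riesz theorem, there is a polynomial $Z$ of degree at most $m$ with $|Y|^2+|Z|^2=1$ on the circle.

Write $\mathbf y=(Y,Z)^{\mathsf T}=\sum_{i=0}^m\mathbf y_iz^i$. For $m\ge1$, the coefficient of $z^m$ in $\|\mathbf y\|^2=1$ gives $\mathbf y_0^\dagger\mathbf y_m=0$. Hence there is a unitary $V$ such that the first entry of $V^\dagger\mathbf y_0$ and the second entry of $V^\dagger\mathbf y_m$ vanish. Then $\mathbf y=V\,\mathrm{diag}(z,1)\,\mathbf y'$, where $\mathbf y'$ is a polynomial vector of unit norm and degree at most $m-1$. Repeating this step leaves a constant unit vector, which one beam splitter can prepare. At $z=\omega^\ell$, each factor $\mathrm{diag}(z,1)$ is a prism in the first of two paths. Since $|Y(\omega^\ell)|=1$, the photon always leaves in that path, where a last prism removes the phase $\omega^{(p-1)\ell}$. This completes the gate.

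The period $2t$ of Eq.~\eqref{eq:block} can be of order $d$, so this gate is too large to use directly. Instead, we locate $\ell$ roughly from its residues modulo small primes, and look again at higher magnification whenever it lies near the edge of a block. This strategy is adapted from sign detection in residue arithmetic \cite{Hung,Bronnimann}. The difficulty in optics is that the residues cannot all be stored, since recording them in the path of one photon would take $d$ paths. We will only ever accumulate them in a phase.

Let $s(x)=(-1)^{\lfloor2x\rfloor}$, which has period one and changes sign at the multiples of $1/2$. For $j=0,1,\dots$ define
\begin{equation}
x_j(\ell)=3^j\,\frac{\ell-\ell_0+1/2}{2t}=\theta_j\ell+\beta_j .
\end{equation}
We need a gate for $s(x_0)=(-1)^{f}$. Let $\delta_j$ be the distance from $x_j$ to the nearest multiple of $1/2$, and note that $\delta_0\ge1/(4t)$.

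Take the first $k$ primes $p_1,\dots,p_k$, with $k$ minimal such that $M=p_1\cdots p_k\ge24d$. Chebyshev's estimates \cite{Hardy} give $p_k=O(\log d)$ and $k=O(\log d/\log\log d)$, so that
\begin{equation}
E=\sum_{i=1}^kp_i=O\!\left(\frac{\log^2d}{\log\log d}\right).
\end{equation}
By the Chinese remainder theorem, there are integers $a_{ji}$ with $\lfloor M\theta_j\rfloor/M\equiv\sum_ia_{ji}/p_i \pmod 1$. Set $C=24k$ and
\begin{equation}
h_j(\ell)=\sum_{i=1}^k\left\lfloor C\left\{\frac{a_{ji}\ell}{p_i}\right\}\right\rfloor ,
\label{eq:h}
\end{equation}
where braces denote the fractional part. This is an integer with $0\le h_j<24k^2$. For $0\le\ell<d$, rounding $\theta_j$ down to a multiple of $1/M$ lowers $\theta_j\ell$ by less than $d/M\le1/24$. The floors in Eq.~\eqref{eq:h} lower $h_j/C$ by less than $k/C=1/24$. Therefore
\begin{equation}
x_j\equiv\frac{h_j}{C}+\beta_j+\epsilon \pmod 1,\qquad 0\le\epsilon<\frac1{12}.
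\label{eq:bracket}
\end{equation}
We test the sign at both ends of this interval:
\begin{equation}
u_j^-=s\Big(\frac{h_j}{C}+\beta_j\Big),\quad
u_j^+=s\Big(\frac{h_j}{C}+\beta_j+\frac1{12}\Big).
\end{equation}

The interval contains at most one sign change of $s$. If $u_j^-=u_j^+$, then $s(x_j)=u_j^-$, and we call the mode \textit{decided} at stage $j$. Otherwise, $x_j=\mu/2+y$ with $\mu$ an integer and $|y|=\delta_j\le1/12$. In that case $x_{j+1}=3\mu/2+3y$ with $|3y|\le1/4$. Since $3\mu$ has the parity of $\mu$ and $3y$ has the sign of $y$,
\begin{equation}
s(x_{j+1})=s(x_j),\qquad \delta_{j+1}=3\delta_j .
\label{eq:triple}
\end{equation}
A mode that is undecided at all stages $0,\dots,j$ thus satisfies $3^j/(4t)\le\delta_j\le1/12$, or $3^{j+1}\le t$. Every mode is consequently decided by stage $J=\lfloor\log_3t\rfloor$.

We now define gates $G_j$ that apply $s(x_j)$ to all modes left undecided by the earlier stages. The last one, $G_J$, is a gate for $u_J^-$. For $j<J$, the gate $G_j$ starts with a splitter for the product $u_j^-u_j^+$. It applies $u_j^-$ to the output carrying the decided modes and $G_{j+1}$ to the other output, and then merges the two. By Eq.~\eqref{eq:triple} and induction, $G_0$ is exactly a gate for $(-1)^f$. Each stage contains only one copy of the next, along with four beam splitters and five gates for $u_j^\pm$ or their inverses.

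It remains to build the gates for $u_j^\pm$. Each of these functions has the form $g(h_j(\ell))$, where
\begin{equation}
g(h)=(-1)^{\lfloor(h+\lfloor C\beta\rfloor)/(12k)\rfloor}
\label{eq:g}
\end{equation}
and $\beta$ is $\beta_j$ or $\beta_j+1/12$. Suppose we have a gate for $g$ without plates that works on the modes $0\le h<24k^2$. It depends on the mode number only through its prism phases $e^{i\gamma h}$. If each prism is replaced by a gate for $e^{i\gamma h_j(\ell)}$, mode $\ell$ propagates just as mode $h_j(\ell)$ did before, and we obtain a gate for $g(h_j(\ell))$. By Eq.~\eqref{eq:h}, $e^{i\gamma h_j(\ell)}$ is a product of functions with periods $p_1,\dots,p_k$, so each replacement costs $O(E)$ elements. If the gates for $g$ have size at most $R$, the size of $G_0$ is therefore
\begin{equation}
O\big((J+1)ER\big)=O\!\left(\frac{\log^3d}{\log\log d}\,R\right).
\label{eq:cost}
\end{equation}
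Since $g$ has period $24k$, we may take $R=O(k)$. This proves a bound of $O(\log^4d)$ for every table of the form~\eqref{eq:block}. But Eq.~\eqref{eq:g} is itself of that form, on only $24k^2$ modes. Applying the bound just proved gives $R=O((\log\log d)^4)$, and Eq.~\eqref{eq:cost} becomes $O(T)$. This proves the first result.

Several entries of Table~\ref{tab:compare} follow. A chain of $N-1$ cuts divides the state into contiguous bands of any prescribed dimensions $d_0+\dots+d_{N-1}=d$. For the cyclic shift $\ell\to\ell+v\bmod d$, we cut the spectrum below $d-v$, add $v$ to the lower band and $v-d$ to the upper band, and merge them with the inverse of a cut below $v$.

For $d=2^n$, the binary digits of $\ell$ can be regarded as $n$ qubits \cite{Garcia}, and each can now be addressed at cost $O(T)$. To apply a unitary $V$ to digit $j$, we split by that digit and subtract $2^j$ in the path where it equals one. We then mix the two paths with the beam splitter $V$, add $2^j$ back, and merge. For a controlled-$Z$ gate, we split by one digit and apply the sign gate of the other digit in one path. Any two-qubit gate is a product of a bounded number of these operations \cite{Nielsen}. Hence every $n$-qubit circuit of $L$ one- and two-qubit gates has an exact optical realization of size $O(LT)$.

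The standard circuit for the Fourier transform \cite{Nielsen} simplifies further. For $j=n-1,\dots,0$, it applies a Hadamard gate to digit $j$ and then, if that digit is one, the phase $\exp[2\pi i(\ell\bmod2^j)/2^{j+1}]$. This phase is supplied by one prism with $\gamma=2\pi/2^{j+1}$, placed just before $2^j$ is added back. Together with the $\lfloor n/2\rfloor$ swaps that reverse the digits, the total size is $O(T\log d)$.

Next, we turn to tables with no structure. We borrow from Lupanov's circuit synthesis \cite{Lupanov} the idea of treating a table in short blocks whose processing is shared. In our router, the charge of one plate stores the destinations of a whole block of modes. The photon picks up this word in its OAM, a shared decoder selects the relevant entry, and the word is then erased.

The only component needed besides plates is the usual tree sorter $S_D$, which sends every mode $\ell$ unchanged to path $\ell\bmod D$ \cite{Leach,Zou}. We take $D$ to be a power of $q=2$ or $3$. The node that receives the modes $\ell\equiv r\pmod{q^e}$ is a $q$-arm interferometer, with the phase $\exp[2\pi iy(\ell-r)/q^{e+1}]$ in arm $y$, between a Fourier multiport and its inverse. It directs the photon to output $(\ell-r)/q^e\bmod q$ with amplitude one. Thus $S_D$ has size $O(D)$ and depth $O(\log D)$. Its inverse merges any modes that enter through the paths labeled by their residues.

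If $N>d^{1/6}$, Eq.~\eqref{eq:general} is $O(d)$ and the usual method suffices. We separate all modes with a binary tree and give each party an inverse tree, in which nodes with fewer than two occupied inputs are replaced by plain connections. Fewer than $d$ merging nodes remain in total.

Now let $N\le d^{1/6}$. Let $w$ be the largest power of three with $N^{w+1}\le d^{1/3}$, which exists because $w=1$ qualifies. Let $Q$ be the smallest power of three with $Q\ge N^{w+1}$, and put $P=Qw$. Then $Q<3d^{1/3}$ and $P<d^{1/3}\log_2d<d$. Let $K$ be the smallest power of two with $KP\ge d$. Using $N^{3w+1}>d^{1/3}$, we have
\begin{equation}
w>\frac{\log d}{12\log N},\qquad d\le KP<2d .
\label{eq:par}
\end{equation}
Because $K$ and $P$ are coprime, each mode is identified by the triple $(a,r,b)$ defined by
\begin{equation}
\ell\bmod K=a,\qquad \ell\bmod P=r+Qb,
\end{equation}
with $0\le r<Q$ and $0\le b<w$. We write the table as $f(a,r,b)$, with value zero on unused triples, and form the words
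\begin{equation}
W_{ar}=\sum_{b=0}^{w-1}f(a,r,b)\,N^{b+1}.
\end{equation}
Each word is a multiple of $N$ and is at most $Q-N$. For an integer $v$, let $[v]$ be the charge in $\{0,\dots,KP-1\}$ that is congruent to $0$ modulo $K$ and to $v$ modulo $P$. Plates of charge $\pm[v]$ never alter the address $a$. The photon passes through five steps.

(i) A sorter $S_Q$ sends it to branch $r$. Each branch has its own copy of the next three steps.

(ii) A sorter $S_K$ sends it to path $a$, where a plate adds $[W_{ar}-r]$, and $S_K^{-1}$ merges the paths. Its residue modulo $P$ is now $W_{ar}+Qb$.

(iii) A sorter $S_P$ reads this residue. Consider any output $W+Qb$, where $W$ is a multiple of $N$ with $0\le W<N^{w+1}$. Let $\nu$ be the coefficient of $N^{b+1}$ in the base-$N$ expansion of $W$. This output carries a plate of charge $[\nu]$ and leads to input $W+\nu+Qb$ of $S_P^{-1}$. Distinct outputs lead to distinct inputs, since $0\le\nu<N$ and $W+\nu<Q$. The step does not depend on the table, and it adds $[f(\ell)]$ to the OAM of the photon.

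(iv) Step (ii) is repeated with opposite charges. The address is unchanged, so the word is removed exactly and the photon is left in mode $\ell+[f(\ell)]$.

(v) Each branch ends in a sorter $S_Q$. In branch $r$, the photon emerges at output $(r+\nu)\bmod Q$ with $\nu=f(\ell)$. These outputs differ for different $\nu$ because $N\le Q$. A plate there subtracts $[\nu]$, and the path leads to input $r$ of an inverse sorter $S_Q^{-1}$ belonging to party $\nu$.

Party $f(\ell)$ thus receives $\ket{\ell}$ with amplitude one. The total size is
\begin{equation}
O(QK+QP+NQ)=O\!\left(d/w+d^{2/3}\log d\right),
\end{equation}
which gives Eq.~\eqref{eq:general} by Eq.~\eqref{eq:par}. The photon crosses nine sorters of depth $O(\log d)$ and four plates, and its OAM lies between $0$ and $d+2KP<5d$. Only the charges in steps (ii) and (iv) depend on $f$. This proves the second result.

Finally, we show that no other design does substantially better, using a version of Shannon's counting argument \cite{Shannon}. Consider networks of at most $m\le d$ elements, with arbitrary real settings and with charges of modulus at most $\Lambda$, where $\Lambda\ge d$. We require only that each mode reach its assigned party with probability at least $2/3$, in any state whatsoever.

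The OAM in such a network never exceeds $d+m\Lambda\le2\Lambda^2$ in modulus. Round each prism parameter $\gamma$ to a multiple of $1/(20\Lambda^3)$. Replace each beam splitter and phase shifter by one within operator-norm distance $1/(10\Lambda)$, taken from a fixed list of $O(\Lambda^4)$ unitaries. Each replacement moves the output vector by at most $1/(10\Lambda)$, so together they move it by at most $1/10$. The correct party is still reached with probability at least $(\sqrt{2/3}-1/10)^2>1/2$. The rounded network therefore determines the table.

To count rounded networks, label the output paths $0,\dots,N-1$, and give further labels to the input and to any other path that meets an element. At most $N+2m+1\le4\Lambda$ labels are needed. Each element then has $O(\Lambda^2)$ positions and $O(\Lambda^4)$ settings, including the identity. Allowing a mirror to flip the sign of $\ell$ in front of any element changes this by a constant factor. Including the choice of input, there are at most $\Lambda^{\kappa(m+1)}$ rounded networks, for an absolute constant $\kappa\ge1$. There are $N^d$ tables, so networks with
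\begin{equation}
m+1\le\frac{d\log N}{2\kappa\log\Lambda}
\end{equation}
realize at most a fraction $N^{-d/2}$ of them. When $\Lambda$ is at most a fixed power of $d$, as it is for our router, this matches Eq.~\eqref{eq:general} and proves the third result.

We have not shown that Eq.~\eqref{eq:T} is optimal, although some growth with $d$ is unavoidable. In a network with $m$ prisms and no plates, each output amplitude is a sum of at most $2^m$ exponentials in $\ell$. By the Vandermonde determinant, such a sum vanishes identically if it vanishes at $2^m$ consecutive integers. A cut into two nonempty bands leaves one of the two outputs dark for at least $d/2$ consecutive modes, so $m>\log_2d-1$. We also stress that our results concern ideal elements and asymptotic scaling. The constants are large, and we claim no saving at dimensions such as the $d=11$ of Ref.~\cite{Erhard}. The first router is also deeper than a sorting tree, which matters when elements are lossy.

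In summary, we have extended the routing of high-dimensional entanglement from parity to arbitrary divisions of the OAM spectrum. A cut at any mode or a split by any binary digit can be made exactly with polylogarithmically many elements, and the same holds for all cyclic shifts and for the Fourier transform on $2^n$ modes. For a general assignment to $N$ parties, with polynomially bounded charges, the optimal size is of order $d\log N/\log d$. Whether an exact cut can be made with only $O(\log d)$ elements remains open.

\begin{thebibliography}{99}
\bibitem{Allen} L. Allen, M. W. Beijersbergen, R. J. C. Spreeuw, and J. P. Woerdman, Phys. Rev. A \textbf{45}, 8185 (1992).
\bibitem{Mair} A. Mair, A. Vaziri, G. Weihs, and A. Zeilinger, Nature \textbf{412}, 313 (2001).
\bibitem{Leach} J. Leach, M. J. Padgett, S. M. Barnett, S. Franke-Arnold, and J. Courtial, Phys. Rev. Lett. \textbf{88}, 257901 (2002).
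\bibitem{Erhard} M. Erhard, M. Malik, and A. Zeilinger, Quantum Sci. Technol. \textbf{2}, 014001 (2017), arXiv:1605.05947.
\bibitem{Zou} X. Zou and W. Mathis, Phys. Rev. A \textbf{71}, 042324 (2005).
\bibitem{Ionicioiu} R. Ionicioiu, Sci. Rep. \textbf{6}, 25356 (2016).
\bibitem{KyselaU} J. Kysela, \textit{Arbitrary unitaries in orbital angular momentum of single photons}, arXiv:2106.11046.
\bibitem{Chen} D.-X. Chen, Y. Wang, F. Wang, J.-L. Zhao, and C.-P. Yang, arXiv:2305.05467.
\bibitem{Gao} X. Gao, M. Krenn, J. Kysela, and A. Zeilinger, Phys. Rev. A \textbf{99}, 023825 (2019).
\bibitem{KyselaF} J. Kysela, Phys. Rev. A \textbf{104}, 012413 (2021), improving on J. Kysela, X. Gao, and B. Daki\'c, Phys. Rev. Applied \textbf{14}, 034036 (2020).
\bibitem{Berkhout} G. C. G. Berkhout \textit{et al.}, Phys. Rev. Lett. \textbf{105}, 153601 (2010).
\bibitem{Fontaine} N. K. Fontaine \textit{et al.}, Nat. Commun. \textbf{10}, 1865 (2019).
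\bibitem{Yang} Y.-F. Yang \textit{et al.}, arXiv:2404.14690.
\bibitem{Jinguji} K. Jinguji and M. Kawachi, J. Lightwave Technol. \textbf{13}, 73 (1995).
\bibitem{Motlagh} D. Motlagh and N. Wiebe, PRX Quantum \textbf{5}, 020368 (2024).
\bibitem{Hung} C. Y. Hung and B. Parhami, Comput. Math. Appl. \textbf{27}(4), 23 (1994).
\bibitem{Bronnimann} H. Br\"onnimann, I. Z. Emiris, V. Y. Pan, and S. Pion, Theor. Comput. Sci. \textbf{210}, 173 (1999).
\bibitem{Hardy} G. H. Hardy and E. M. Wright, \textit{An Introduction to the Theory of Numbers} (Oxford University Press), Chap.~XXII. We use $\sum_{p\le x}\log p=\Theta(x)$ and $\pi(x)=\Theta(x/\log x)$.
\bibitem{Garcia} J. C. Garc\'ia-Escart\'in and P. Chamorro-Posada, J. Opt. \textbf{13}, 064022 (2011).
\bibitem{Nielsen} M. A. Nielsen and I. L. Chuang, \textit{Quantum Computation and Quantum Information} (Cambridge University Press, 2000), Secs.~4.5 and 5.1.
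\bibitem{Lupanov} O. B. Lupanov, Izv. Vyssh. Uchebn. Zaved. Radiofiz. \textbf{1}, 120 (1958).
\bibitem{Shannon} C. E. Shannon, Bell Syst. Tech. J. \textbf{28}, 59 (1949).
\end{thebibliography}

\end{document}
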